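\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\SI{{\mathbb S}}
\newcommand\clo{\operatorname{Cl}}
\newcommand\ra{\rightarrow}
\newcommand\emp{\emptyset}
\newcommand\Idd{{\rm I}}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}

\title[Ends and decompositions of affine $3$-manifolds]
{Ends and the convex and concave decomposition of affine $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An affine $3$-manifold is modeled on $\bR^3$ with affine changes of coordinates.
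Choi proved that a compact one with empty or convex boundary is an affine Hopf
manifold or has a canonical decomposition into prime pieces of three kinds:
$2$-convex manifolds, concave affine manifolds with incompressible boundary, and
toral $\pi$-submanifolds. We give a short proof. The half-spaces covering a
concave piece determine an end fixed by the deck group. If it is the only end,
the boundary is incompressible. Otherwise the group contains a contraction, and
the piece is toral. In particular, a concave affine manifold with compressible
boundary is itself a toral $\pi$-submanifold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and history}
A manifold is \emph{affine} if it carries charts to $\bR^n$ whose coordinate
changes are affine maps. Call an affine automorphism a \emph{contraction} if the
eigenvalues of its linear part have modulus less than $1$. The quotient of
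$\bR^3-\{0\}$ by $\gen g$ or $\gen{g,-\Idd}$, for a linear contraction $g$, is
an \emph{affine Hopf $3$-manifold}.

Goldman asked whether every closed affine $3$-manifold is prime. Choi \cite{uaf}
settled this for manifolds that are $2$-convex in the sense of Carri\`ere
\cite{carr}, and Wu \cite{Wu} showed that a separating sphere bounds a ball if
it develops injectively. In \cite{psconv}, Choi cut compact real projective
manifolds into $2$-convex and concave affine pieces. In \cite{Choi}, he
determined the topology of the concave pieces and found that the only possible
obstacles to primeness are certain solid tori and solid Klein bottles, the toral
$\pi$-submanifolds. We reprove this theorem; we do not decide Goldman's question.

The proof in \cite{Choi}, the only one we know, is a long analysis of cases. It
draws on \cite{psconv}, the Barbot--Choi classification of radiant affine
$3$-manifolds \cite{rdsv}, Wu's theorem, the classification of closed affine
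surfaces, Koebe uniformization, and the residual finiteness of linear groups.
We use none of these. Apart from textbook facts, our one input is the theorem of
\cite{uaf}, which serves here, as it does in \cite{Choi}, only to show that the
$2$-convex pieces are irreducible.

\subsection{Main results}
Precise definitions are in Section \ref{sec:prel}. A \emph{crescent} in the
holonomy cover of a real projective $3$-manifold $M$ is an open hemisphere or
bihedron of $\SI^3$ with a boundary $2$-hemisphere missing from the cover.
A \emph{concave affine manifold} is covered by the closure of one hemispherical
crescent (type I), or by the closures of a class of overlapping bihedral
crescents (type II). The \emph{two-faced submanifold} of either type is the image
in $M$ of the set where two such covers touch.

Choi's decomposition has three steps. Splitting $M$ along the two-faced
submanifold of type I gives $M^s$. Removing the concave affine manifolds of
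type I gives $M^{(1)}$. Splitting along the two-faced submanifold of type II
gives $M^{(1)s}$. Our first theorem applies to the components of each of these.

\begin{theorem}\label{thm:proj}
Let $N$ be a concave affine manifold of type I or II in a connected compact real
projective $3$-manifold with empty or convex boundary. If $\partial N$ is
compressible, then $N$ is a toral $\pi$-submanifold of the same type.
\end{theorem}

This contains Theorem 1.2 of \cite{Choi}, which in type II finds a unique maximal
toral $\pi$-submanifold inside $N$: that submanifold is all of $N$. The main
theorem is Theorem 1.3 of \cite{Choi}, with the same improvement.

\begin{theorem}\label{thm:main}
Let $M$ be a connected compact affine $3$-manifold with empty or convex boundary
that is not complete affine, bihedral, or an affine Hopf manifold. Then there are
no hemispherical crescents, so that $M^s=M^{(1)}=M$. The manifold $M^{(1)s}$
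decomposes canonically into finitely many compact submanifolds of the following
kinds\,{\rm :}
\begin{itemize}
\item $2$-convex affine manifolds with empty or convex boundary\,{\rm ;}
\item toral $\pi$-submanifolds of type II, each of which is an entire concave
affine manifold, has infinite cyclic holonomy group, and is a solid torus or a
solid Klein bottle\,{\rm ;}
\item concave affine manifolds of type II whose boundary is incompressible in $M$.
\end{itemize}
Every piece is irreducible, and hence prime.
\end{theorem}

The two corollaries of \cite{Choi} follow as well.

\begin{corollary}\label{cor:prime}
A connected compact affine $3$-manifold with empty or convex boundary in which no
toral $\pi$-submanifold embeds is irreducible or is an affine Hopf manifold.
\end{corollary}

\begin{corollary}[Choi--Wu]\label{cor:domain}
A closed affine manifold covered by a domain in $\bR^3$ is irreducible or is an
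affine Hopf manifold.
\end{corollary}

\subsection{Outline}
Section \ref{sec:prel} collects definitions and elementary lemmas. In Section
\ref{sec:concave}, we observe that the deck group of a concave piece fixes an
end. With one end, duality shows that the boundary is incompressible. With more,
the group is virtually cyclic by a classical fact proved in Appendix
\ref{app:ends}. In type II the cover is then the outside of a convex set
invariant under a contraction $g$. Linear maps near $\Idd$ that commute with $g$
must preserve this set, so it is a cone and the piece is toral.

In Section \ref{sec:dec}, we construct the decomposition of an affine manifold
directly and prove Theorem \ref{thm:main}. This includes the case of convex
boundary; the main theorem of \cite{psconv} assumes totally geodesic boundary.

Several ideas are borrowed. Lemmas \ref{lem:convex} and \ref{lem:overlap} are
versions of tools from \cite{psconv}. Lemma \ref{lem:shape} corresponds to the
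division into cases (A) and (B) in \cite{Choi}, which rests on \cite{rdsv}.
Moving a curve into the disk it bounds, and enlarging crescents to contradict
maximality, are devices of \cite{Choi}. The rescaling in Section \ref{sub:half}
follows Fried \cite{Fried}, Carri\`ere \cite{carr}, and Choi \cite{psconv}. The
savings come mainly from the fixed end and the centralizer argument.

\section{Preliminary}\label{sec:prel}

\subsection{Some $3$-manifold topology}
Submanifolds are tame. A $3$-manifold is \emph{irreducible} if each sphere in its
interior bounds a ball. The space $\bR^3$ is irreducible, and so is any manifold
with an irreducible cover \cite[Section 1.1]{Hatcher}. A surface is
\emph{incompressible} if each component is $\pi_1$-injective. An \emph{end} of a
manifold $Y$ assigns to each compact $C\subset Y$ a component of $Y-C$,
compatibly with inclusions. A \emph{neighborhood} of the end is a set containing
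one of these components.

\begin{lemma}\label{lem:planes}
Let $F$ be a locally finite disjoint union of properly embedded planes and closed
half-planes in a $3$-manifold $Y$ without boundary. If the components of $Y-F$
are irreducible, then so is $Y$.
\end{lemma}
\begin{proof}
Push a given sphere off the half-planes, over their edges, and make it transverse
to the planes. Surgery along an intersection circle that is innermost in its
plane gives two spheres with fewer circles. By induction both bound balls, and
then so does the given sphere.
\end{proof}

\begin{lemma}\label{lem:oneend}
If a simply connected $3$-manifold $Y$ has exactly one end, then each component
of $\partial Y$ is simply connected.
\end{lemma}
\begin{proof}
As $Y$ has one end, $H^1_c(Y)$ injects into $H^1(Y)=0$. By Lefschetz duality,
$H_2(Y,\partial Y)=0$. Hence $H_1(\partial Y)$ injects into $H_1(Y)=0$.
\end{proof}

The next lemma belongs to the theory of ends of Hopf \cite{Hopf} and Freudenthal
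\cite{Freu}. We prove it in Appendix \ref{app:ends}.

\begin{lemma}\label{lem:ends}
Let $G$ act properly discontinuously and cocompactly on a connected manifold $Y$,
possibly with boundary.
\begin{itemize}
\item[(a)] If $C_0$ is compact and a component $V$ of $Y-C_0$ has noncompact
closure, then every compact set has a translate in $V$.
\item[(b)] Suppose that $G$ fixes an end $e$ and that $Y$ has another end. Then
$G$ has an infinite cyclic subgroup $\gen g$ of finite index, and there is a
compact set $C$ such that $Y=\bigcup_{n\in\bZ}g^nC$ and $\bigcup_{n\ge0}g^{-n}C$
is a neighborhood of $e$.
\end{itemize}
\end{lemma}

\subsection{Affine Hopf manifolds}

\begin{lemma}\label{lem:hopf}
Let $Y=\bR^3-K^o-\{0\}$, where $K^o$ is the interior of a closed convex cone
$K\ne\bR^3$. Let a group $G$ of affine maps act freely and properly
discontinuously on $Y$, and let a linear contraction $g$ generate a subgroup of
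finite index. If $K^o=\emp$, then $Y/G$ is an affine Hopf manifold. Otherwise $G$
is infinite cyclic, and $Y/G$ is a solid torus or a solid Klein bottle.
\end{lemma}
\begin{proof}
The group $G$ preserves $\clo Y-Y=\{0\}$, so it is linear. The homomorphism
$\log|\det|$ has infinite cyclic image and finite kernel. Choose $g_0\in G$
mapping to the negative generator. A positive power of $g_0$ is a positive power
of $g$, so $g_0$ is a contraction.

A linear map of finite order that preserves a ray fixes it pointwise. So the
kernel acts freely on the space of rays in $Y$. If $K^o\neq\emp$, this space is a
closed disk. The kernel is then trivial by Brouwer's theorem, and $Y/\gen{g_0}$
is a disk bundle over a circle. If $K^o=\emp$, the kernel contains no nontrivial
rotation. A nontrivial element of it is thus an involution without fixed vectors,
that is, $-\Idd$.
\end{proof}

\begin{proposition}\label{prop:domain}
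Let a group $G$ of affine maps act freely, properly discontinuously, and
cocompactly on a domain $Y\subset\bR^3$. Then $Y$ is irreducible or $Y/G$ is an
affine Hopf manifold.
\end{proposition}
\begin{proof}
For compact $C\subset Y$, the Mayer--Vietoris sequence of
$\bR^3=Y\cup(\bR^3-C)$ matches the components of $Y-C$ with those of $\bR^3-C$.
The unbounded components of the latter sets define an end of $Y$ fixed by $G$.

Suppose that a sphere in $Y$ bounds a ball $B\subset\bR^3$ not contained in $Y$.
Then $B\cap Y$ is noncompact, so $Y$ has a second end. By Lemma \ref{lem:ends},
$G$ is virtually cyclic, and some $g\in G$ sends $\partial B$, and hence $B$,
into $B^o$. It sends the convex hull of $B$ into its own interior, so it is a
contraction. Its fixed point $x$ is not in $Y$, and $\gen g$ has finite index.
Thus $Y/\gen g$ is compact and open in the connected manifold
$(\bR^3-\{x\})/\gen g$. So $Y=\bR^3-\{x\}$, and Lemma \ref{lem:hopf} applies.
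\end{proof}

\subsection{Convex sets in the holonomy cover}
Let $M$ be a connected compact real projective $3$-manifold with empty or convex
boundary. This means that each point has a neighborhood identified by a chart
with a convex set. Let $\SI^3$ be the sphere of rays in $\bR^4$; its open
hemispheres are the \emph{affine patches}. We write $X$ for the holonomy cover of
$M$, $\Gamma$ for its deck group, and $D:X\ra\SI^3$ for the developing map. The
same letter denotes a deck transformation and its holonomy. If $M$ is affine,
$D(X)$ lies in a $\Gamma$-invariant patch $\bR^3$.

A \emph{bihedron} is a set $\{a>0,\,b>0\}$ for independent linear forms $a,b$.
Its \emph{faces} are $\{a=0,\,b>0\}$ and $\{b=0,\,a>0\}$. We call $M$
\emph{complete affine} or \emph{bihedral} if $D$ identifies $X$ with a patch or a
bihedron, respectively. We call a manifold \emph{$2$-convex} if, for a
tetrahedron $T$ with faces $F_0,\dots,F_3$, every projective immersion of
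$T-F_0^o$ into it extends over $T$. This property is shared by a manifold and its
covers.

\begin{theorem}[Choi \cite{uaf}]\label{thm:uaf}
A simply connected $2$-convex affine $3$-manifold without boundary is
diffeomorphic to $\bR^3$.
\end{theorem}

A \emph{convex open set} in $X$ is a set $A$ that $D$ maps homeomorphically onto
a convex open subset of a patch. The points of $\clo D(A)-D(\clo A)$ are its
\emph{ideal points}. They correspond to the ideal points of the Kuiper completion
used in \cite{Choi}.

Let $p\in X$, let $B$ be a small open ball about $D(p)$, and let $U$ be the
component of $D^{-1}(B)$ containing $p$. Then $U$ is relatively compact, and $D$
maps it homeomorphically onto a convex set closed in $B$. This set is $B$ unless
$p\in\partial X$. We call $(U,B)$ a \emph{ball chart} at $p$.

\begin{lemma}\label{lem:convex}
Let $A,A',A_i$ be convex open sets in $X$.
\begin{itemize}
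\item[(a)] If $A$ meets $U$ for a ball chart $(U,B)$, then
$\clo A\cap D^{-1}(B)$ lies in $U$ and maps onto $\clo D(A)\cap B$. Hence $D$
embeds $\clo A$, and the set of ideal points of $A$ is closed.
\item[(b)] If $A$ meets $A'$, then $D$ is injective on $\clo A\cup\clo A'$, and
$D(A')$ contains no ideal point of $A$.
\item[(c)] Let $M$ be affine. Suppose that points $p_i\in\clo A_i$ converge to
$p\in X$, and that the sets $\clo D(A_i)$ converge in $\bR^3$ to a set with
nonempty interior $Q$. Then $Q$ is the image of a convex open set whose closure
contains $p$, and each compact subset of which lies in almost all $A_i$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The set $A\cap D^{-1}(B)$ is connected, so it lies in $U$. Now take closures
in $D^{-1}(B)$.

(b) The inverses of $D|A$ and $D|A'$ agree at one point of the connected set
$D(A)\cap D(A')$, hence on all of it. This set is dense in
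$\clo D(A)\cap\clo D(A')$, so both claims follow from (a).

(c) Each compact subset of $Q$ lies in almost all $D(A_i)$. Take a ball chart
$(U,B)$ at $p$ and a point $y\in Q\cap B$. By (a), almost all $A_i$ contain the
point of $U$ over $y$. By (b), $D$ is injective on their union, and the part of
the union over $Q$ is the required set.
\end{proof}

\subsection{Crescents and toral $\pi$-submanifolds}
A \emph{hemispherical crescent} is a convex open set $R$ whose image is a patch
and whose ideal points include a $2$-hemisphere. Let $\alpha_R$ be the union of
the ideal open $2$-hemispheres, and put $I_R=\partial D(R)-\alpha_R$.
A \emph{bihedral crescent} is a convex open set whose image is a bihedron with an
ideal face. Thus our crescents are the interiors of those in \cite{Choi}. As in
that paper, bihedral crescents are considered only when $X$ contains no
hemispherical crescent and $M$ is not bihedral.

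\begin{lemma}\label{lem:overlap}
If two bihedral crescents meet, then their images lie in one patch whose boundary
contains both ideal faces.
\end{lemma}
\begin{proof}
Let the images be $\{a>0,\,b>0\}$ and $\{a'>0,\,b'>0\}$, with ideal faces in
$\{a=0\}$ and $\{a'=0\}$. We must show that $a$ and $a'$ are proportional.
Suppose not. The map $(a,a')$ then sends the cone $\{b>0,\,b'>0\}$ onto an open
convex subset of $\bR^2$. This subset meets the positive quadrant but, by Lemma
\ref{lem:convex}(b), neither of its bounding rays. So it lies in the quadrant,
and $a,a'$ are nonnegative combinations of $b,b'$.

The union of the crescents is therefore an angular sector about the circle
$\{b=b'=0\}$, bounded by the two ideal faces. It is open and closed in $X$, so it
equals $X$. If its angle is less than $\pi$, then $M$ is bihedral. Otherwise it
contains a hemispherical crescent. Both cases are excluded.
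\end{proof}

\begin{definition}\label{defn:concave}
In \emph{type I}, let $\Omega=\clo R$ for a hemispherical crescent $R$. In
\emph{type II}, let $W$ be a component of the union of all bihedral crescents,
and let $\Omega$ be the union of the closures of the crescents in $W$. If
$\Omega$ is a component of the inverse image of a connected compact submanifold
$N$ of $M$, then $N$ is a \emph{concave affine manifold} of that type.

In type I, $N$ is a \emph{toral $\pi$-submanifold} if
$D(\partial\Omega)=I_R^o-\{x\}$ for a point $x\in I_R^o$. In type II, suppose
that a nontrivial deck transformation preserves a crescent in $W$ and fixes a
point $x$ of its nonideal face. Take the closures of all crescents in $W$ whose
nonideal face contains $x$. If their union covers a compact affine manifold that
has compressible boundary and is radiant (its holonomy fixes a unique point),
then this manifold is a \emph{toral $\pi$-submanifold}.
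\end{definition}

\subsection{The local shape of a union of half-spaces}\label{sub:local}
Fix a patch $\bR^3$. A \emph{half-space} in $X$ is a convex open set whose image
is an open half-space of $\bR^3$. Let $W$ be any union of half-spaces, and let
$p\notin W$ lie over $\bR^3$ in the closure of one of them, $S$. Take a ball
chart $(U,B)$ at $p$.

If $p\in\partial X$, then $D(U)$ has a supporting plane at $D(p)$, which must
bound $D(S)$. So $U$ is a half-ball contained in $\clo S$, with flat face
$U-W=U\cap\partial X$. In this case we put $d(p)=3$.

If $p\notin\partial X$, then by Lemma \ref{lem:convex}(a), $D(U-W)$ is the
intersection of $B$ with a family of closed half-spaces. We let $d(p)$ be the
dimension of this convex set.

Thus $d$ is locally constant. Near $p$, the set $\clo W$ is a manifold, and $p$
is on its boundary exactly when $d(p)=3$. Moreover, some neighborhood of $p$
meets $W$ in a connected set, unless $W$ is the complement of a plane near $p$.

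\section{Concave affine $3$-manifolds}\label{sec:concave}

This section proves the following two theorems and deduces Theorem \ref{thm:proj}.

\begin{theorem}\label{thm:I}
Let $\Omega=\clo R$ cover a concave affine manifold $N$ of type I. If some
component of $\partial\Omega$ is not simply connected, then $N$ is a toral
$\pi$-submanifold.
\end{theorem}

\begin{theorem}\label{thm:II}
Let $W$ and $\Omega$ be as in type II of Definition \ref{defn:concave}. Suppose
that $\Omega$ is closed in $X$ and that the stabilizer $G$ of $W$ acts
cocompactly on $\Omega$. Then one of the following holds\,{\rm :}
\begin{itemize}
\item[(i)] $\Omega=X$, and $M$ is an affine Hopf manifold.
\item[(ii)] $\Omega$ is irreducible, and each component of $\partial\Omega$ is
homeomorphic to $\bR^2$.
\item[(iii)] In suitable affine coordinates, $D$ identifies $\Omega$ with
$\bR^3-K^o-\{0\}$ for a closed convex cone $K$ with $K^o\ne\emp$. There is a
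linear contraction $g\in G$ such that $\Omega$ is a union of closures of
$g$-invariant crescents whose nonideal faces contain $0$. The group $G$ is
infinite cyclic, and $\Omega/G$ is a solid torus or a solid Klein bottle.
\end{itemize}
\end{theorem}

\subsection{Concave affine manifolds of type I}
We use the Perron--Frobenius theorem \cite[Chapter 1]{BP}: if a linear map sends
the nonzero vectors of a closed convex cone containing no line into the interior
of the cone, then it has an eigenvector in the interior whose eigenvalue is
positive, simple, and larger in modulus than all the others.

\begin{proof}[Proof of Theorem \ref{thm:I}]
Identify $\Omega$ with its image in the closed hemisphere $H=\clo D(R)$, and let
$G$ be its stabilizer. The surface $\partial\Omega$ is open in the $G$-invariant
convex disk $I_R^o$. As it is nonempty, no two of the hemispheres forming
$\alpha_R$ are disjoint, so $\alpha_R$ is connected. For compact
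$C\subset\Omega$, the component of $H-C$ containing $\alpha_R$ meets $\Omega$ in
a connected set, because $H-\Omega\subset\partial H$. This defines an end of
$\Omega$ fixed by $G$. Since $\Omega$ is simply connected, Lemmas
\ref{lem:oneend} and \ref{lem:ends}(b) show that $G$ is virtually cyclic.

Let $c$ be an essential simple closed curve in a component $A$ of
$\partial\Omega$. It bounds a disk $\Delta\subset I_R^o$, and $\Delta\cap A$ is
noncompact. The stabilizer of $A$ acts cocompactly on $A$. By Lemma
\ref{lem:ends}(a), it contains an element $g$ with $g(c)\subset\Delta^o$, and so
$g(\Delta)\subset\Delta^o$. Then $g$ sends the convex hull of $\Delta$ into its
own interior.

By the Perron--Frobenius theorem, $g$ acts as a contraction on an open
$2$-hemisphere $P\subset\partial H$, with fixed point $x\in I_R^o$. Invariance of
$I_R^o$ gives $P\subset I_R^o$, and hence $P=I_R^o$. We have $x\notin A$ because
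$G$ acts freely. As $\gen g$ has finite index, $A/\gen g$ is compact and open in
the connected surface $(P-\{x\})/\gen g$. Therefore
$\partial\Omega=A=I_R^o-\{x\}$.
\end{proof}

\subsection{The shape of a concave affine manifold of type II}
We begin the proof of Theorem \ref{thm:II}. By Lemma \ref{lem:overlap}, there is
a $G$-invariant patch $\bR^3\supset D(\Omega)$ in which the crescents of $W$ are
half-spaces, with their ideal faces at infinity. Conversely, a half-space is a
crescent whenever its closure in $X$ lies over $\bR^3$.

The set $W$ contains no copy of $\bR^3$, which would be a hemispherical crescent.
So every half-space in $W$ lies in a maximal one, and two distinct maximal ones
that meet have nonparallel boundaries.

We call $W$ \emph{vertical} if the boundaries of all its half-spaces are parallel
to one line, which we take to be vertical. Vertical translations then lift to
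$W$. Thus $W\cong W'\times\bR$ for a surface $W'$ immersed in the plane. In
particular, $W$ is covered by $\bR^3$ and is irreducible.

Let $Q\subset\bR^3$ be a closed round ball or, if $W$ is vertical, possibly a
solid round vertical cylinder. A half-space of $W$ stays connected when its part
over $Q$ is removed, and two that meet still meet afterwards. Hence
\begin{equation}\label{eqn:far}
W-D^{-1}(Q)\ \text{ and }\ \Omega-D^{-1}(Q)\ \text{ are connected.}
\end{equation}

\begin{lemma}\label{lem:shape}
If $D|W$ is not injective, then $W$ is vertical.
\end{lemma}
\begin{proof}
Let $p\ne q$ in $W$ have the same image. Join them by a shortest chain
$S_0,\dots,S_n$ of maximal half-spaces, each meeting the next. Then
$S_{i-1}\cap S_{i+1}=\emp$, so by Lemma \ref{lem:convex}(b), the images of three
consecutive terms have no common point. Their three normals are therefore
dependent, whereas two consecutive normals are independent. So all the normals
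lie in one plane. Call the perpendicular direction vertical, and let $W_0$ be the
component containing $p$ and $q$ of the union of the vertical half-spaces in $W$.

Suppose that a nonvertical half-space $S'\subset W$ meets a vertical one $S$ in
$W_0$. By Lemma \ref{lem:convex}(b), it meets every vertical line in $S$, and so
it meets every vertical half-space that meets $S$. By connectedness, $S'$ meets
every vertical line in $W_0$. But the lines through $p$ and $q$ are disjoint
lifts of one line, and a convex open set cannot meet both. So no such $S'$
exists, and $W=W_0$.
\end{proof}

\begin{lemma}\label{lem:closed}
If $\Omega=W$, or if $d(p)\le1$ for some $p\in\Omega-W$, then {\rm (i)} or
{\rm (ii)} holds.
\end{lemma}
\begin{proof}
If $\Omega=W$, then $\Omega$ is open and closed, so it equals $X$. It is vertical
or a domain by Lemma \ref{lem:shape}. In the second case we apply Proposition
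\ref{prop:domain}.

Suppose that $d(p)\le1$. Take a ball chart $(U,B)$ at $p$ and a line $\ell$
containing $D(U-W)$. Each $y\in B-\ell$ lies in the image of a half-space
$S\subset W$ meeting $U$. Since $D(p)\notin D(S)$, the ray from $y$ pointing away
from $D(p)$ lies in $D(S)$. Lifting rays from $p$ therefore gives a continuous
section $\bR^3-\ell\ra W$ of $D$. Its image is open and closed in the connected
set $W-D^{-1}(\ell)$, so it equals that set. Hence $D(\Omega-W)\subset\ell$, and
$d\le1$ everywhere. So $\Omega=X$ has no boundary. The local homeomorphism $D$ is
injective on a dense open set, and hence injective. Proposition \ref{prop:domain}
applies again.
\end{proof}

For the rest of the proof we may assume that
\begin{equation}\label{eqn:thick}
\Omega\ne W,\ \text{ and }\ d\ge2\ \text{ on }\ \Omega-W.
\end{equation}

\begin{lemma}\label{lem:W}
The manifold $W$ is simply connected and irreducible.
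\end{lemma}
\begin{proof}
Suppose not. We first find a ball or a vertical cylinder $Q$ with
\begin{equation}\label{eqn:Q}
D(\Omega-W)\subset Q\quad\text{and}\quad D(W)\supset\bR^3-Q.
\end{equation}

If $W$ is not vertical, then $D$ identifies it with $\bR^3-K$ for a closed convex
set $K$, and $D(\Omega-W)\subset K$. Suppose that $K$ contains a ray, with
direction $v$. Being connected and unbounded, $K$ lies outside every sphere in
$W$, so $W$ is irreducible. Translation in the direction $-v$ maps $W$ into
itself, and it moves any loop into a half-space of $W$ not parallel to $v$. So
$W$ is also simply connected. Thus $K$ is bounded, and a ball $Q$ satisfies
\eqref{eqn:Q}.

If $W$ is vertical, then it is irreducible, so it contains an essential loop.
Take a shortest cyclic chain $S_1,\dots,S_n$ of maximal half-spaces through which
such a loop runs in order. Then $n\ge3$. No three consecutive terms have a common
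point, since otherwise the middle one could be dropped. Seen from above, their
images are half-planes, and so $D(S_{i-1})$ and $D(S_{i+1})$ contain opposite
ends of the line bounding $D(S_i)$. Hence the frontier of $V=\bigcup S_i$ lies
over a vertical cylinder $Q$, which also contains the frontier of $D(V)$. By
\eqref{eqn:far}, $V$ contains $\Omega-D^{-1}(Q)$, and \eqref{eqn:Q} follows.
Since $S_1$ and $S_2$ are not parallel, the vertical direction is unique, so $G$
preserves it.

Let $\Pi$ be the identity in the first case and the vertical projection in the
second. The set $E=\Pi D(\Omega-W)$ is bounded and $G$-invariant. Its affine span
$L$ has positive dimension by \eqref{eqn:thick}. As $E$ contains an affine basis
of $L$, the group $G$ acts on $L$ by a bounded set of affine maps. The part of
$\Omega$ over $L$ is closed and invariant, so $G$ acts cocompactly on it. Its
image in $L$ is thus bounded, contrary to \eqref{eqn:Q}.
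\end{proof}

\subsection{One end and incompressible boundary}
The set $\Theta=\{d=2\}$ is a surface, possibly with boundary, along which $W$
touches itself. It is closed in $\Omega$ and disjoint from $\partial\Omega$.
Split $\Omega$ along $\Theta$; that is, complete $W$ in the path metric of a
Riemannian metric lifted from $M$. By Section \ref{sub:local}, the result
$\hat\Omega$ is a manifold with interior $W$. Its boundary consists of
$\partial\Omega$ and the double of $\Theta$, namely two copies of $\Theta$ glued
along $\partial\Theta$. The projection $\hat\Omega\ra\Omega$ is proper, so $G$
acts properly discontinuously and cocompactly on $\hat\Omega$.

By \eqref{eqn:far}, the sets $W-D^{-1}(Q)$, for large balls $Q$, determine an end
$e$ of $\hat\Omega$. Affine maps preserve boundedness, so \emph{$G$ fixes $e$}.

Suppose that $e$ is the only end. By Lemmas \ref{lem:W} and \ref{lem:oneend},
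each component of $\partial\hat\Omega$ is simply connected. None is a sphere,
since $\hat\Omega$ is irreducible and noncompact. Thus the components of
$\partial\Omega$ and of the double of $\Theta$ are planes. So each component of
$\Theta$ is a plane or a closed half-plane. By Lemma \ref{lem:planes}, the
interior $W\cup\Theta$ of $\Omega$ is irreducible. This is (ii).

\subsection{Two ends and toral $\pi$-submanifolds}
Suppose now that $\hat\Omega$ has another end. Lemma \ref{lem:ends}(b) gives an
infinite cyclic subgroup $\gen g$ of finite index, a compact set
$C\subset\Omega$, and a ball $Q$ such that
\begin{equation}\label{eqn:g}
\Omega=\bigcup_{n\in\bZ}g^nC,\qquad W-D^{-1}(Q)\subset\bigcup_{n\ge0}g^{-n}C.
\end{equation}
We deduce (iii) in three steps.

\subsubsection{The map $g$ is a contraction}
Otherwise its linear part has an eigenvalue $\lambda$ with $|\lambda|\ge1$. Then
there is a nonconstant affine function $\phi$, either complex with
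$\phi\circ g=\lambda\phi$, or real with $\phi\circ g=\phi+1$. In the first case,
\eqref{eqn:g} makes $\phi$ bounded on $D(W)$. In the second, each level set of
$\phi$ meets only finitely many of the sets $g^nD(C)$, so it meets $D(W)$ in a
bounded set. Both are impossible, since $D(W)$ contains a half-space. We take the
fixed point of $g$ as the origin.

\subsubsection{The map $D$ embeds $\Omega$}
Suppose that $D|W$ is not injective. Then $W$ is vertical. Take a path in $W$
joining two distinct points with the same image, and translate it vertically to
infinity. By \eqref{eqn:g}, powers $g^n$ with $n\ra+\infty$ bring the initial
points of the translates back into $C$. The Euclidean lengths of the resulting
paths tend to $0$. So one of them lies in a ball chart, where $D$ is injective.
This is a contradiction. Thus $D$ identifies $W$ with $\bR^3-K$ for a
$g$-invariant closed convex set $K$.

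Now let $p\ne p'$ in $\Omega$ have the same image. They lie in the closures of
half-spaces $S,S'\subset W$, which are disjoint by Lemma \ref{lem:convex}(b).
Hence $D(S)$ and $D(S')$ are the two sides of a plane $P$. In particular, the
fibers of $D|\Omega$ have at most two points. The fiber over $0$ is finite and
$g$-invariant, so it is empty. By \eqref{eqn:g}, the map
$D:\Omega\ra\bR^3-\{0\}$ is therefore proper. So $\clo S$ and $\clo S'$ each
contain a lift of the connected set $P-\{0\}$. These lifts agree over
$P\cap D(W)$, which is nonempty because $W$ is connected. Hence they coincide,
and $p=p'$ after all.

Being proper and injective, $D$ identifies $\Omega$ with $\bR^3-K^o-\{0\}$. If
$K^o$ were empty, $\Omega$ would be a union of half-spaces and so would equal
$W$. Thus $K^o\ne\emp$ by \eqref{eqn:thick}, and invariance under $g$ gives
$0\in\partial K$. As $W$ is connected, $K$ is not a slab. So
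$\partial\Omega=\partial K-\{0\}$ is connected.

\subsubsection{The set $K$ is a cone}
We show that $K$ is a cone and that
\begin{equation}\label{eqn:eigen}
K^o=\{y: f(y)>0\text{ for all }f\in\mathcal F\}
\end{equation}
for a set $\mathcal F$ of linear forms $f$ such that $f\circ g$ is a positive
multiple of $f$. If $\Omega$ meets $\partial X$, then by Section \ref{sub:local}
the connected surface $\partial\Omega$ lies in $\partial X$ and is flat. Then $K$
is a half-space, and there is nothing to prove.

Otherwise, $D$ induces a local homeomorphism from a neighborhood of the compact
set $\Omega/\gen g$ in $X/\gen g$ to the Hopf manifold $(\bR^3-\{0\})/\gen g$. It
is injective on that compact set, and hence on a smaller neighborhood. So $D$
identifies a $g$-invariant neighborhood $O$ of $\Omega$ in $X$ with an open
subset of $\bR^3-\{0\}$.

A linear automorphism $a$ commuting with $g$ acts on the Hopf manifold. If $a$ is
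close to $\Idd$, compactness gives $a\Omega\subset O$. The set $a\Omega$ is
compact modulo $g$, so it is closed in $X$. Hence the half-spaces in $aW$ are
crescents. Since $aW$ is connected and meets $W$, we get $aW\subset W$. The same
holds for $a^{-1}$, and so $aK=K$.

Taking $a$ to be scalar shows that $K$ is a cone. Let $\mathcal F$ consist of the
nonzero forms on the extreme rays of the dual cone
$K^*=\{f: f\ge0\text{ on }K\}$. As $K^o\ne\emp$, the cone $K^*$ contains no line.
So it is generated by $\mathcal F$, and \eqref{eqn:eigen} holds. Taking
$a=\Idd\pm tg$ for small $t>0$ gives $f\pm t\,f\circ g\in K^*$ for
$f\in\mathcal F$. By extremality, $f\circ g$ is a multiple of $f$, and the
multiple is positive because $f\circ g\in K^*$.

By \eqref{eqn:eigen}, $\Omega$ is the union of the closures of the $g$-invariant
crescents $\{f<0\}$ for $f\in\mathcal F$. Lemma \ref{lem:hopf} gives the rest of
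(iii). This proves Theorem \ref{thm:II}. \qed

\subsection{Proof of Theorem \ref{thm:proj}}\label{sub:proj}
Let $\Omega$ cover $N$. Suppose that a component $A$ of $\partial\Omega$ is
simply connected. The fundamental group of the corresponding component of
$\partial N$ is then the stabilizer of $A$ in $G$. It injects into $\Gamma$, and
hence into $\pi_1(M)$ and $\pi_1(N)$.

So if $\partial N$ is compressible, some component of $\partial\Omega$ is not
simply connected. In type I, Theorem \ref{thm:I} applies. In type II, we are in
case (iii) of Theorem \ref{thm:II}, and $N$ satisfies Definition
\ref{defn:concave} with $x=0$. \qed

\section{Half-spaces and the decomposition}\label{sec:dec}

In this section $M$ is affine, so that $D(X)\subset\bR^3$.

\subsection{Finding half-spaces}\label{sub:half}
A \emph{slab} in $X$ is a convex open set whose image is the region between two
parallel planes.

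\begin{lemma}\label{lem:slab}
If $X$ contains a slab with an ideal boundary plane, then $X$ is a half-space.
\end{lemma}
\begin{proof}
Let the slab $S$ have image $\{0<z<1\}$, with $\{z=0\}$ ideal. Choose $p_i\in S$
with $z(D(p_i))\ra0$. After passing to a subsequence, there are
$\gamma_i\in\Gamma$ with $\gamma_ip_i\ra p\in X$. Let $(U,B)$ be a ball chart at
$p$. By Lemma \ref{lem:convex}(a), the affine function $z\circ\gamma_i^{-1}$ has
no zero in $B$ for large $i$. It tends to $0$ at points approaching the center of
$B$, so its gradient tends to $0$. Thus the widths of the slabs $\gamma_iS$ tend
to infinity.

By Lemma \ref{lem:convex}(c), some $\gamma_iS$ meets a half-space, and so $S$
meets a half-space $S'$. By Lemma \ref{lem:convex}(b), $D(S')=\{z>c\}$ with
$0\le c<1$. Then $S\cup S'$ is a half-space with ideal boundary plane. It is open
and closed in $X$.
\end{proof}

\begin{proposition}\label{prop:half}
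If $M$ is not $2$-convex, then $X$ contains a half-space.
\end{proposition}
\begin{proof}
Lift an immersion that fails to extend. This gives a tetrahedron
$T\subset\bR^3$ and a convex open set $A$ with $D(A)=T^o$, whose ideal points
form a nonempty compact set $Z\subset F_0^o$. Let $z\in Z$ be farthest from the
origin, so that $z$ is not the midpoint of two distinct points of $Z$. Choose
$p_i\in\clo A$ with $D(p_i)\in F_0$ and $D(p_i)\ra z$. We may assume that
$\gamma_ip_i\ra p\in X$ for some $\gamma_i\in\Gamma$. Since the $p_i$ leave every
compact set, the $\gamma_i$ leave every finite set. Lemma \ref{lem:convex}(a) and
proper discontinuity now give the following.
\begin{itemize}
\item[$(*)$] If $(U,B)$ is a ball chart and almost all $\gamma_iA$ meet $U$, then
for each compact $C\subset T-Z$, almost all $\gamma_iC$ miss $B$.
\end{itemize}

Take a ball chart $(U,B)$ at $p$, of radius $2r$. By $(*)$ for
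$F_1\cup F_2\cup F_3$, the set $\gamma_iT\cap B$ is, for large $i$, the whole
part of $B$ on one side of the plane of $\gamma_iF_0$. In particular,
$\gamma_iF_0$ contains the disk of radius $r$ about $D(\gamma_ip_i)$. The inverse
image of this disk is an ellipse $E_i\subset F_0$ centered at $D(p_i)$. By $(*)$,
the $E_i$ accumulate only on $Z$. By their central symmetry and the choice of
$z$, they shrink to $z$.

Hence the least factor by which $\gamma_i$ stretches the plane of $F_0$ tends to
infinity. Along a subsequence, $\gamma_iF_0$ converges to an entire plane $P$,
and $\gamma_iT$ converges to a convex set with nonempty interior whose boundary
contains $P$. By Lemma \ref{lem:convex}(c), this interior is the image of a
half-space or a slab $S$ in $X$.

Suppose that $S$ is a slab. By Lemma \ref{lem:slab}, it suffices to show that its
second boundary plane is ideal. If $q\in\clo S$ lies over that plane, take a ball
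chart $(U',B')$ at $q$ with $\clo B'\cap P=\emp$. Almost all $\gamma_iA$ meet
$U'$. For large $i$, the ball $B'$ misses $\gamma_iF_0$, and by $(*)$ it misses
the other faces of $\gamma_iT$. So $B'\subset\gamma_iT$ for large $i$. This is
impossible, since $D(q)$ is on the boundary of the limit.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and the corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A copy of $\bR^3$ in $X$ would be open and closed. Since $M$ is not complete
affine, there is none, and so there is no hemispherical crescent. A bihedron in
$\bR^3$ is a half-space or a slab. Since $M$ is not bihedral, Lemma
\ref{lem:slab} shows that the bihedral crescents are exactly the half-spaces of
$X$. Let $\Lambda$ be their union.

By Lemma \ref{lem:convex}(c), a limit of points in half-spaces $S_i$ lies in the
closure of a half-space that meets infinitely many $S_i$. So Section
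\ref{sub:local} describes $\Lambda$ near every point of its frontier, and for
each component $W$ of $\Lambda$, the set $\Omega$ of Definition
\ref{defn:concave} is $\clo W$. The local description gives three facts.
\begin{itemize}
\item The sets $\Omega$ form a locally finite $\Gamma$-invariant family of closed
submanifolds. So they fall into finitely many orbits, and each stabilizer $G$
acts cocompactly on its $\Omega$.
\item Two of them can meet only along common totally geodesic boundary components
in the interior of $X$. These cover the two-faced submanifold of type II.
\item The closure $X'$ of $X-\clo\Lambda$ is a manifold with empty or convex
boundary. It misses $\Lambda$ and meets the sets $\Omega$ only along common
boundary components.
\end{itemize}
Splitting along a surface disjoint from $\Lambda$ does not change the crescents.
Thus $M^{(1)s}$ decomposes into the concave affine manifolds $\Omega/G$ and the
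components of $X'/\Gamma$.

Apply Theorem \ref{thm:II} to each $\Omega$. Case (i) is excluded by hypothesis.
In case (ii), $\Omega/G$ is irreducible, and its boundary is incompressible in
$M$ by Section \ref{sub:proj}. In case (iii), it is a toral $\pi$-submanifold
with the stated properties, and it is irreducible because it is a solid torus or
a solid Klein bottle.

A component $Y$ of $X'$ is the holonomy cover of a component of $X'/\Gamma$. It
contains no half-space, so it is $2$-convex by Proposition \ref{prop:half}. Its
interior is $2$-convex too. Indeed, let a tetrahedron $T\subset Y$ have $T-F_0^o$
in the interior of $Y$. Then $F_0\cap\partial Y$ is a compact subset of $F_0^o$.
It is open in $F_0$ because the boundary is convex, so it is empty. By Theorem
\ref{thm:uaf}, the interior of $Y$ is covered by $\bR^3$. Hence $Y$ and the piece
it covers are irreducible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prime}]
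Complete affine and bihedral manifolds are irreducible, so we may assume the
hypotheses of Theorem \ref{thm:main}. Suppose that the cover $\Omega$ of a toral
piece meets another set $\Omega'=\clo W'$. Then the connected surface
$\partial\Omega$ is totally geodesic, so it is a punctured plane. The closure of
a half-space $S'\subset W'$ on the other side meets $\partial\Omega$, in an open
and closed subset by Lemma \ref{lem:convex}(a). So $\Omega\cup S'$ is a copy of
$\bR^3-\{0\}$. This is a connected union of half-spaces, contrary to $W\ne W'$.

Thus every toral piece embeds in $M$, and by hypothesis there is none. So $X$ is
cut into irreducible manifolds by a locally finite family of planes. By Lemma
\ref{lem:planes}, $X$ is irreducible, and hence so is $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:domain}]
The developing map is the universal covering map of the domain. So the domain is
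the holonomy cover, and Proposition \ref{prop:domain} applies.
\end{proof}

\appendix

\section{Groups fixing an end}\label{app:ends}

\begin{proof}[Proof of Lemma \ref{lem:ends}]
(a) Enlarge the given set to a connected compact set whose translates cover $Y$.
Infinitely many translates meet $V$, and only finitely many meet $C_0$.

(b) Choose a connected compact set $C_0$ separating the two ends. Let $U$ and $V$
be the components of $Y-C_0$ assigned to $e$ and to the other end. Put
$T=\{\delta\in G:\delta C_0\subset V\}$, which is nonempty by (a). For
$\delta\in T$, the set $U\cup C_0$ is connected, misses $\delta C_0$, and is a
neighborhood of $e=\delta e$. So it lies in $\delta U$; that is,
\begin{equation}\label{eqn:nest}
\delta^{-1}(U\cup C_0)\subset U\qquad\text{for }\delta\in T.
\end{equation}

Fix $g\in T$. The sets $g^{-n}U$, $n\ge0$, decrease strictly, so $g$ has infinite
order. A connected compact set that contains $C_0$ and meets $g^{-n}U$ also meets
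$g^{-n}C_0$. By proper discontinuity,
\begin{equation}\label{eqn:escape}
\text{each compact set misses $g^{-n}U$ for all large $n$.}
\end{equation}

Let $C\supset C_0\cup gC_0$ be compact and connected, so that
$L=\bigcup_{n\in\bZ}g^nC$ is connected. Let $\delta\in T$. For large $n$, the
connected neighborhood $g^{-n}U$ of $e$ misses $\delta^{-1}C_0$, so it lies in
$\delta^{-1}U$. It contains $g^{-n-1}C_0$, and therefore $L$ meets
$\delta^{-1}U$. But $L$ also contains $C_0$, which misses $\delta^{-1}U$ by
\eqref{eqn:nest}. Hence $L$ meets $\delta^{-1}C_0$. This shows that
$T\subset E\gen g$ for the finite set
$E=\{\gamma\in G:\gamma C\cap C\ne\emp\}$.

By (a), every finite subset of $G$ has a left translate in $T$, so it meets at
most $|E|$ cosets $\gamma\gen g$. Thus $\gen g$ has finite index. Enlarge $C$ so
that $Y=\bigcup_{n\in\bZ}g^nC$. By \eqref{eqn:escape}, there is $n_0$ such that
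$g^nC$ misses $U$ for $n>n_0$. Replacing $C$ by $g^{n_0}C$ gives
$U\subset\bigcup_{n\ge0}g^{-n}C$.
\end{proof}

\end{document}
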